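# An elementary proof of the vanishing-tilt lower bound for surface–director bending energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lussardi and Röger proved that surfaces carrying a director field with vanishing tilt and bounded bending energy converge to an integral curvature varifold. They also proved that the energies are bounded below, in the limit, by a Canham–Helfrich energy. We give a short proof of their full theorem. It rests on a form of Stokes' theorem that contains no curvature term. It uses no currents, no generalized Gauss graphs, and no closure or rectifiability theorem for varifolds.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^3$ be open. A pair $(S,\theta)$ is *admissible* if the following conditions hold.

- $S$ is a compact orientable $C^2$ surface bounding an open set compactly contained in $\Omega$. Its outer unit normal is $\nu$.
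- $\theta:S\to\mathbb S^2$ is Lipschitz, and $\theta\cdot\nu>0$.
- The matrix $L\in\mathbb R^{3\times3}$, defined a.e. on $S$ by $L\tau=d\theta(\tau)$ for tangent vectors $\tau$ and by $L\theta=0$, is symmetric.

The energy of such a pair is
$$
\mathcal Q_\varepsilon(S,\theta)=\frac1{\varepsilon^2}\int_S\Big(\frac1{\theta\cdot\nu}-1\Big)d\mathcal H^2+\int_SQ(L)\,d\mathcal H^2,
\qquad Q(L)=\tfrac14(\operatorname{tr}L)^2-\tfrac16\operatorname{tr}\operatorname{cof}L .
$$

We identify a plane with the orthogonal projection $P$ onto it. A *varifold* $V$ is a Radon measure on the pairs $(x,P)$, and its $x$-marginal is denoted by $\mu_V$. It is *integral* if
$$
\int\varphi\,dV=\sum_r\int_{\Gamma_r}\varphi(x,T_x\Gamma_r)\,\beta_r(x)\,d\mathcal H^2(x)
$$
for countably many $C^1$ surfaces $\Gamma_r$ and measurable functions $\beta_r$ with values in $\{0,1,2,\dots\}$.

Following Hutchinson [H], a tensor field $A=(A_{ikl}(x,P))$ is a *generalized second fundamental form* of a compactly supported varifold $V$ if
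$$
\int\Big(\sum_kP_{ik}\,\partial_k\varphi+\sum_{k,l}A_{ikl}\,\partial^*_{kl}\varphi+\varphi\sum_kA_{kik}\Big)dV=0 \tag{1}
$$
for $i=1,2,3$ and all $\varphi\in C^1(\mathbb R^3\times\mathbb R^{3\times3})$. Here $\partial_k=\partial/\partial x_k$ and $\partial^*_{kl}=\partial/\partial P_{kl}$. For integral $V$ the field $A$ is unique [H], and the mean and Gauss curvatures are defined as in [LR] by
$$
H_i=\sum_kA_{kik},\qquad K=\sum_l\operatorname{tr}\operatorname{cof}\,(A_{ikl})_{ik}.
$$

**Theorem** (Lussardi–Röger [LR]). *Let $\varepsilon_j\to0$ be positive numbers. Let $(S_j,\theta_j)$ be admissible pairs, with all $S_j$ in a fixed compact subset of $\Omega$, such that*
$$
\sup_j\mathcal H^2(S_j)<\infty,\qquad \mathcal Q_{\varepsilon_j}(S_j,\theta_j)\le\Lambda .
$$
*Suppose that $\mu_j:=\mathcal H^2\llcorner S_j\to\mu$ as Radon measures on $\Omega$. Then $\mu=\mu_V$ for an integral varifold $V$ with generalized second fundamental form in $L^2(V)$, and*
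$$
\int\Big(\tfrac14|H|^2-\tfrac16K\Big)dV\le\liminf_{j\to\infty}\mathcal Q_{\varepsilon_j}(S_j,\theta_j).
$$

### Previous work

The energy comes from the bilayer model of Peletier and Röger [PR], which was studied in three dimensions in [LPR]. When $\theta_j=\nu_j$, the theorem follows from Hutchinson's compactness theory [H]. In general the energy does not control even the mean curvature of $S_j$. Hence neither that theory, nor its extensions such as [KZ], nor Allard's integral compactness theorem [Al] applies to the sequence.

The only earlier proof I know is that of [LR]. It avoids integration by parts on $S_j$, because the usual formula contains the uncontrolled mean curvature. It has four stages:

1. The Federer–Fleming compactness theorem is applied to the graphs of $\theta_j$.
2. The limit is analysed with the structure theory of generalized Gauss graphs [AST].
3. The energy is rewritten as an indefinite quadratic form in the tangent 2-vector of the graph. This form is convexified by diagonalizing a $9\times9$ matrix, so that a semicontinuity theorem of [H] applies.
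4. A theorem of Delladio [D] turns the limit current into an oriented curvature varifold, and its two orientations are averaged.

### What is new

The new contribution is the proof, which needs none of these stages. Its starting point is that the identity $\int_S\nu\times\nabla f\,d\mathcal H^2=0$ involves no curvature, so $\nu$ can be replaced in it by $\theta$ with a small error. We use this identity twice.

- In Section 3 it gives (1) directly. In the variable $L\otimes\theta$ the bending energy is the square of a Hilbert norm, so the lower bound is the Cauchy–Schwarz inequality.
- In Section 4 it shows that signed sums over the intersections of $S_j$ with parallel lines are bounded in $BV(\mathbb R^2)$. Integrality follows from this.

The same proof works for hypersurfaces of every dimension, where the mass bound needed in stage 1 fails (Remark 2).

Several ingredients are borrowed. The duality argument in Section 3 is the Hilbert space case of Hutchinson's method of measure–function pairs; see [BM] for its use with Helfrich energies. Steps 1 and 2 of Section 4 adapt the $BV$ slicing idea of Jerrard–Soner [JS] and Ambrosio–Kirchheim [AK]; see also [J], and [DN] for a different $BV$ approach to integral currents. We prove everything we need from these methods.

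### Tools

Besides Stokes' theorem and basic measure theory and functional analysis, we use three textbook facts [EG, §§3.3, 5.2, 6.6]. Write $x'=(x_1,x_2)$.

**(F1) Area formula.** Let $\Sigma$ be a $C^1$ surface with unit normal $n$. If $f$ is measurable, and either $f\ge0$ or $fn_3$ is integrable, then
$$
\int_\Sigma f\,|n_3|\,d\mathcal H^2=\int_{\mathbb R^2}\sum_{x\in\Sigma,\ x'=z}f(x)\,dz .
$$

**(F2) Compactness in $BV$.** A bounded sequence in $BV(\mathbb R^2)$ supported in a fixed disc has a subsequence converging in $L^1$ and a.e. to a $BV$ function.

**(F3) Lusin property.** If $u\in BV(\mathbb R^2)$ and $\delta>0$, then $u$ agrees with some $g\in C^1(\mathbb R^2)$ outside a set of measure less than $\delta$.

## 2. Setup and the Stokes identity

Every $3\times3$ matrix $M$ satisfies
$$
\operatorname{tr}\operatorname{cof}M=\tfrac12\big((\operatorname{tr}M)^2-\operatorname{tr}(M^2)\big). \tag{2}
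$$
For symmetric $L$ this gives
$$
Q(L)=\tfrac16(\operatorname{tr}L)^2+\tfrac1{12}|L|^2 . \tag{3}
$$
Also $|\theta-\nu|^2=2(1-\theta\cdot\nu)\le2\big(\frac1{\theta\cdot\nu}-1\big)$. Hence
$$
\int|L_j|^2d\mu_j\le12\Lambda,\qquad \int|\theta_j-\nu_j|^2d\mu_j\le2\Lambda\varepsilon_j^2 .
$$
By Cauchy–Schwarz and the area bound,
$$
\sup_j\int(1+|L_j|)\,d\mu_j<\infty,\qquad \int|\theta_j-\nu_j|\,(1+|L_j|)\,d\mu_j\to0 . \tag{4}
$$

Put
$$
\ell=\liminf_j\int Q(L_j)\,d\mu_j\ \le\ \liminf_j\mathcal Q_{\varepsilon_j}(S_j,\theta_j),
$$
and pass to a subsequence along which $\int Q(L_j)\,d\mu_j\to\ell$. We take further subsequences without relabelling.

Choose a closed ball containing all $S_j$, and let $X$ be its product with $\mathbb S^2$. Along a subsequence, the images of $\mu_j$ under $x\mapsto(x,\theta_j(x))$ converge to a finite measure $W$ on the compact set $X$:
$$
\int\psi(x,\theta_j)\,d\mu_j\to\int\psi(x,y)\,dW\qquad\text{for all }\psi\in C(X). \tag{5}
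$$
Set $P_y=I-y\otimes y$, and **define $V$ to be the image of $W$ under $(x,y)\mapsto(x,P_y)$.** Then $\mu_V=\mu$. We show that $V$ has all the properties in the theorem.

For an admissible pair and $\psi\in C^1(\mathbb R^3\times\mathbb R^3)$, define on $S$
$$
D_i\psi=\frac{\partial\psi}{\partial x_i}(x,\theta)+\sum_kL_{ki}\frac{\partial\psi}{\partial y_k}(x,\theta).
$$
The operators $D_i$ obey the product and chain rules. On $S_j$ we have $|D\psi|\le C_\psi(1+|L_j|)$, with $C_\psi$ independent of $j$.

**Lemma.** *For all $i,k\in\{1,2,3\}$,*
$$
\int_S\big(\nu_kD_i\psi-\nu_iD_k\psi\big)\,d\mathcal H^2=0. \tag{6}
$$

*Proof.* Let $f(x)=\psi(x,\theta(x))$. By the chain rule, the tangential part of $D\psi$ is the surface gradient $\nabla_Sf$. So $\nu\times D\psi=\nu\times\nabla_Sf$, and we must show that this vector has integral zero. The integral of its $l$-th component is
$$
\int_S\nu\cdot(\nabla_Sf\times e_l)\,d\mathcal H^2=\int_S df\wedge dx_l .
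$$
For $f\in C^1(S)$ this vanishes by Stokes' theorem. The Lipschitz case follows by approximation in $W^{1,1}(S)$. ∎

## 3. The curvature identity and the lower bound

### Step 1. Algebra

For $B\in\mathbb R^{3\times3\times3}$ put
$$
\|B\|^2=\tfrac16\sum_l\Big(\sum_iB_{iil}\Big)^2+\tfrac1{12}\sum_{i,k,l}B_{ikl}^2,
\qquad A(B)_{ikl}=-B_{ikl}-B_{ilk}.
$$
The norm $\|\cdot\|$ comes from a scalar product $\langle\cdot,\cdot\rangle$.

Say that $B$ is *adapted* to the plane $P=P_y$ if $B_{ikl}=L_{ik}y_l$ for a symmetric matrix $L$ with $Ly=0$. This is equivalent to the linear conditions
$$
\sum_lB_{ikl}P_{lm}=0,\qquad B_{ikl}=B_{kil},\qquad\sum_kB_{ikk}=0. \tag{7}
$$
Indeed, the first condition says that $B_{ikl}=L_{ik}y_l$ for some $L$. The other two then say that $L=L^T$ and $Ly=0$.

Let $B$ be adapted, and form $H$ and $K$ from $A=A(B)$. Since $A_{ikl}=-L_{ik}y_l-L_{il}y_k$,
$$
H_i=\sum_kA_{kik}=-y_i\operatorname{tr}L. \tag{8}
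$$
Because $Ly=0$, the matrix $M_l=(A_{ikl})_{ik}=-y_lL-(Le_l)\otimes y$ satisfies
$$
\operatorname{tr}M_l=-y_l\operatorname{tr}L,\qquad \operatorname{tr}(M_l^2)=y_l^2\operatorname{tr}(L^2).
$$
Summing (2) over $l$ gives $K=\operatorname{tr}\operatorname{cof}L$. With (3) we obtain
$$
\tfrac14|H|^2-\tfrac16K=Q(L)=\|B\|^2. \tag{9}
$$

### Step 2. The lower bound

On $S_j$ let $P_j=P_{\theta_j}$ and $(B_j)_{ikl}=(L_j)_{ik}(\theta_j)_l$. Then $B_j$ is adapted to $P_j$, and $\int\|B_j\|^2d\mu_j\to\ell$.

The images of the tensor-valued measures $B_j\mu_j$ under $x\mapsto(x,P_j(x))$ have bounded mass. So along a subsequence the limit
$$
T(\Psi)=\lim_j\int\langle\Psi(x,P_j),B_j\rangle\,d\mu_j
$$
exists for all continuous tensor fields $\Psi$. By Cauchy–Schwarz and (5),
$$
|T(\Psi)|^2\le\ell\int\|\Psi\|^2\,dV .
$$
The Riesz representation theorem in $L^2(V)$ gives a tensor field $B(x,P)$ with $T(\Psi)=\int\langle\Psi,B\rangle\,dV$ and $\int\|B\|^2dV\le\ell$. Together with (5), this shows that
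$$
\int F(x,P_j,B_j)\,d\mu_j\to\int F(x,P,B)\,dV \tag{10}
$$
for every continuous $F$ that is affine in its last argument.

Multiply the equations (7) for $(P_j,B_j)$ by an arbitrary continuous function of $(x,P_j)$ and apply (10). It follows that $B(x,P)$ is adapted to $P$ for $V$-a.e. $(x,P)$. Set $A=A(B)\in L^2(V)$. By (9),
$$
\int\Big(\tfrac14|H|^2-\tfrac16K\Big)dV=\int\|B\|^2\,dV\le\ell . \tag{11}
$$

### Step 3. The field $A$ satisfies (1)

Given $\varphi$ and $i$, put $\psi(x,y)=\varphi(x,P_y)$. In this step we omit the index $j$ on $\nu,\theta,L,P,B$.

Apply (6) to the function $y_k\psi$ and sum over $k$. Then replace $\nu$ by $\theta$. By (4) the error tends to zero, so
$$
\int\sum_k\big(\theta_kD_i(y_k\psi)-\theta_iD_k(y_k\psi)\big)\,d\mu_j\to0 . \tag{12}
$$
We have $D_i(y_k\psi)=\theta_kD_i\psi+L_{ki}\psi$. Since $|\theta|=1$ and $L^T\theta=0$, the integrand in (12) equals
$$
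(P\,D\psi)_i-\psi\,\theta_i\operatorname{tr}L .
$$
By the chain rule and the symmetry of $L$,
$$
D_m\psi=\partial_m\varphi-\sum_{k,l}(L_{mk}\theta_l+L_{ml}\theta_k)\,\partial^*_{kl}\varphi .
$$
Using $PL=L$ and (8), we see that the integrand in (12) is exactly
$$
\sum_kP_{ik}\,\partial_k\varphi+\sum_{k,l}A(B)_{ikl}\,\partial^*_{kl}\varphi+\varphi\sum_kA(B)_{kik}.
$$
This expression is continuous in $(x,P,B)$ and affine in $B$. So (10) and (12) give (1).

## 4. Integrality

It remains to prove that $V$ is integral.

### Step 1. Slicing by vertical lines

*Claim. For a.e. $z\in\mathbb R^2$ there is a finite integer combination $\sigma_z$ of Dirac masses at points $(x,y)\in X$ with $x'=z$, such that*
$$
\int\psi\,y_3\,dW=\int_{\mathbb R^2}\sigma_z(\psi)\,dz\qquad\text{for all bounded Borel }\psi. \tag{13}
$$
*Moreover, $z\mapsto\sigma_z(\psi)$ belongs to $BV(\mathbb R^2)$ whenever $\psi\in C^1$.*

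Here $\sigma_z(\psi)$ means $\int\psi\,d\sigma_z$. To prove the claim, let $N_j(z)$ be the number of points $x\in S_j$ with $x'=z$, and set
$$
\sigma^j_z=\sum_{x\in S_j,\ x'=z}\operatorname{sgn}\big(\nu_{j,3}(x)\big)\,\delta_{(x,\theta_j(x))}.
$$
By (F1), $\int N_j\,dz\le\mathcal H^2(S_j)\le C$, so the sum is finite for a.e. $z$. Again by (F1),
$$
\int\sigma^j_z(\psi)\,dz=\int\psi(x,\theta_j)\,\nu_{j,3}\,d\mu_j . \tag{14}
$$

Let $\psi\in C^1$, $\zeta\in C^1_c(\mathbb R^2)$ and $i\in\{1,2\}$. Apply (6) with $k=3$ to the function $\zeta(x')\psi(x,y)$. With (14) this gives
$$
\int\sigma^j_z(\psi)\,\partial_i\zeta(z)\,dz=\int\zeta(x')\big(\nu_{j,i}D_3\psi-\nu_{j,3}D_i\psi\big)\,d\mu_j .
$$
By (4) the right side is at most $C_\psi\sup|\zeta|$. So the functions $z\mapsto\sigma^j_z(\psi)$ are bounded in $BV(\mathbb R^2)$. By (F2) and a diagonal argument, we may assume that they converge in $L^1$ and a.e. for every monomial $\psi$. They then converge for every polynomial $\psi$, in $L^1$ and outside one fixed null set.

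By Fatou's lemma, $N=\liminf_jN_j$ is integrable. Fix $z$ outside the null set with $N(z)<\infty$. Along a subsequence depending on $z$, we have $N_j(z)=N(z)$, the points in the sum defining $\sigma_z^j$ converge in $X$, and their signs are constant. The limit $\sigma_z$ is an integer combination of Dirac masses over $z$, of total variation at most $N(z)$. For polynomials $\psi$ the whole sequence $\sigma^j_z(\psi)$ converges, so its limit is $\sigma_z(\psi)$.

Thus $\sigma^j_z(\psi)\to\sigma_z(\psi)$ in $L^1(dz)$ for polynomials. Since
$$
|\sigma_z^j(\psi)|\le N_j(z)\sup_X|\psi|,\qquad|\sigma_z(\psi)|\le N(z)\sup_X|\psi|,
$$
uniform approximation extends this $L^1$ convergence to all continuous $\psi$. For $\psi\in C^1$ the limit is in $BV$ by (F2).

Passing to the limit in (14), using (4) and (5), gives (13) for continuous $\psi$. Both the measurability of $\sigma_z(\psi)$ and (13) are preserved under bounded pointwise limits of $\psi$, by dominated convergence. So they hold for all bounded Borel $\psi$. This proves the claim.

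### Step 2. The measure $\mu$ is concentrated on countably many $C^1$ graphs

For each ball in $\mathbb R^6$ with rational centre and radius, fix a smooth function $\chi$ equal to $1$ on the ball and to $0$ outside its double.

Let $(\bar x,\bar y)$ be an atom of $\sigma_z$, of weight $q\in\mathbb Z\setminus\{0\}$. One of the functions $\chi$ equals $1$ at this atom and $0$ at the finitely many others. For that $\chi$,
$$
\bar x_3=q^{-1}\sigma_z(x_3\chi).
$$
As $q$ and $\chi$ vary, the right sides form a countable family of $BV$ functions of $z$. Apply (F3) to each of them with $\delta=1,\frac12,\frac13,\dots$. We obtain a countable union $G_3$ of $C^1$ graphs $\{x_3=g(x')\}$ such that, for a.e. $z$, all atoms of $\sigma_z$ lie in $G_3\times\mathbb S^2$.

Taking $\psi=\mathbf 1_{\{x\notin G_3\}}\operatorname{sgn}y_3$ in (13) gives
$$
\int_{\{x\notin G_3\}}|y_3|\,dW=0 .
$$
Repeat the construction in the other two coordinate directions to get $G_1$ and $G_2$. Since $|y_1|+|y_2|+|y_3|\ge1$ on $\mathbb S^2$, the measure $\mu$ is concentrated on $G_1\cup G_2\cup G_3$.

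Now fix one of these graphs, $\Gamma$. The three directions are treated alike, so assume that $\Gamma=\{h=0\}$ with $h(x)=x_3-g(x')$ and $g\in C^1(\mathbb R^2)$. Let $n=\nabla h/|\nabla h|$, and note that $n_3>0$.

### Step 3. Over $\Gamma$, the plane $P$ is the tangent plane

We use the truncation argument that shows that a Sobolev gradient vanishes a.e. on a level set. Put $h_\delta=\delta\arctan(h/\delta)$. As $\delta\downarrow0$, we have $h_\delta\to0$ uniformly and
$$
\nabla h_\delta=\frac{\nabla h}{1+h^2/\delta^2}\to\mathbf 1_\Gamma\nabla h
$$
pointwise, with $|\nabla h_\delta|\le|\nabla h|$.

Test (1) with $h_\delta(x)\varphi(x,P)$. By dominated convergence, only the term containing $\nabla h_\delta$ survives in the limit:
$$
\int_{\{x\in\Gamma\}}\varphi\;P\nabla h\;dV=0\qquad\text{for all }\varphi\in C^1 .
$$
Hence $P=T_x\Gamma$ for $V$-a.e. $(x,P)$ with $x\in\Gamma$. Equivalently, $y=\pm n(x)$ for $W$-a.e. $(x,y)$ with $x\in\Gamma$.

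### Step 4. Over $\Gamma$, the multiplicity is an integer

Let
$$
\beta(z)=\sigma_z\big(\mathbf 1_\Gamma(x)\operatorname{sgn}y_3\big)\in\mathbb Z .
$$
Let $E\subset\Gamma$ be a Borel set, with projection $E'\subset\mathbb R^2$. There is exactly one point of $\Gamma$ over each $z$. So Step 3, (13) and (F1) give, in turn,
$$
\int_En_3\,d\mu=\int_{\{x\in E\}}|y_3|\,dW=\int_{E'}\beta(z)\,dz=\int_E\beta(x')\,n_3\,d\mathcal H^2 .
$$
Since $n_3>0$, it follows that $\mu\llcorner\Gamma=\beta(x')\,\mathcal H^2\llcorner\Gamma$. In particular $\beta\ge0$ a.e.

Finally, split $G_1\cup G_2\cup G_3$ into countably many disjoint Borel pieces, each contained in one graph. Steps 3 and 4, applied to each piece, show that $V$ is integral. Together with (1), (11) and $\mu_V=\mu$, this proves the theorem. ∎

## 5. Remarks

**1. Convergence of the whole sequence.** The proof applies to every subsequence, and an integral varifold is determined by $\mu_V$. Since $\int|\theta_j-\nu_j|^2d\mu_j\to0$, we may replace $\theta_j$ by $\nu_j$ in (5). So the whole sequence $S_j$ converges to $V$ in the sense of varifolds.

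**2. Higher dimensions.** The theorem holds for hypersurfaces in $\mathbb R^{d+1}$, for every $d\ge2$, if $\operatorname{tr}\operatorname{cof}$ is replaced by the right side of (2) in the definitions of $Q$ and $K$. For $i\ne k$, identity (6) is then Stokes' theorem for the form $f\bigwedge_{l\ne i,k}dx_l$. The rest of the proof changes only in the range of the indices.

For $d\ge3$, the graphs of $\theta_j$ need not have bounded area. For example, let $S_j$ consist of $j$ spheres of radius $1/j$ bounding disjoint closed balls, and let $\theta_j=\nu_j$. The areas and energies are bounded, but the graph of $\theta_j$ has area at least $j\,\mathcal H^d(\mathbb S^d)$. The Federer–Fleming theorem therefore cannot be applied to these graphs, whereas Section 4 needs only the first-order bounds (4) and identity (1).
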